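\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,amscd,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\CA{{\mathscr A}}
\def\CB{{\mathscr B}}
\def\CK{{\mathscr K}}
\def\CL{{\mathscr L}}
\def\CM{{\mathscr M}}
\def\CO{{\mathscr O}}
\def\CV{{\mathscr V}}
\newcommand{\ox}{\otimes}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\HH}{\mathrm{H}}

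\begin{document}

\title{Descent of enriched categories along comonadic base change}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Change of base along a cocontinuous Hopf comonad is known to be comonadic on modules between enriched categories and to create Cauchy modules. We ask whether the enriched categories themselves descend, up to Morita equivalence. We treat the comonad determined by an algebraic group $G$ over an algebraically closed field. A descent datum is then an action of $G$ on the modules over a linear category. It is effective when it comes from a category enriched in $G$-modules.

We prove that, in positive characteristic, a descent datum is effective if and only if its restriction to a maximal torus is effective. No finiteness or regularity is asked of the category. For example, every cocycle action of a smooth connected unipotent group on any algebra becomes a genuine action on some matrix algebra over it. We deduce that all descent data for $G$ are effective exactly when $G$ is finite, or the characteristic is positive and $G$ contains no non-trivial torus.
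\end{abstract}

\noindent {\small \emph{2020 Mathematics Subject Classification:} 18D20; 16D90; 14L30; 20G10}\\
{\small \emph{Key words and phrases:} Hopf comonad; effective descent; Cauchy module; Morita equivalence; linearisation; cocycle action.}

\tableofcontents

\section*{Introduction}

The coalgebras for a monoidal comonad $G$ on a base $\CV$ form a new base $\CV^G$. Forgetting coactions turns a $\CV^G$-category $\CB$ into a $\CV$-category $U_*\CB$. Nikoli\'c and Street proved that this change of base is comonadic on modules \cite[Theorem~6.1]{NS}. They also proved that it creates Cauchy modules when $G$ is Hopf and cocontinuous \cite[Sections~8 and~9]{NS}. Their purpose was to compute Cauchy completions over $\CV^G$ by working over $\CV$. For differential graded categories that computation is in \cite{NST}.

These theorems descend the morphisms of the bicategory $\CV\text{-}\mathrm{Mod}$. The objects are given in advance, since the comonad of \cite{NS} has the $\CV^G$-categories as its objects. To recover the Morita theory over $\CV^G$ from that over $\CV$, one must descend the objects too. Suppose that $G$ acts on a $\CV$-category $\CA$ only through invertible modules. Is $\CA$ Morita equivalent to some $U_*\CB$, compatibly with the action? We call such an action a \emph{descent datum}, and call it \emph{effective} when the answer is yes.

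We study this question when $\CV$ consists of the vector spaces over an algebraically closed field and the comonad comes from an algebraic group $G$. We have three goals.

The first, reached in Section~\ref{sec:Borel}, is to show that a descent datum is effective as soon as its restriction to a Borel subgroup is. This holds in every characteristic.

The second is our main result, Theorem~\ref{thm:torus}: \emph{in positive characteristic, a descent datum is effective if and only if its restriction to a maximal torus is effective}. The category $\CA$ is arbitrary. The proof occupies Sections~\ref{sec:approx}--\ref{sec:torus}. We first cut an infinite equivariant module down to a Cauchy module, using a large Frobenius power of a coordinate. This destroys equivariance, but the error has square zero and so is measured by a second cohomology class. We then show that, for a smooth connected solvable group, every such class vanishes after tensoring with the endomorphisms of a suitable representation.

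The third is the classification in Theorem~\ref{thm:class}: \emph{all descent data for $G$ are effective if and only if $G$ is finite, or the characteristic is positive and $G$ contains no non-trivial torus}. So the Hopf property does not suffice for objects to descend, and finiteness of the comonad is not necessary.

Several earlier results bear on the question. Gaitsgory \cite[Proposition~11 and \S12]{Gaitsgory} shows that actions on cocomplete abelian categories always descend. Our question is whether the descended category is again generated by Cauchy objects. To\"en \cite{Toen} proves the analogous statement for compact generators of differential graded categories, along fppf covers of affine schemes. For an abstract group one can strictify any action if objects are allowed to move \cite[Theorem~5.4]{Shinder}, whereas a $\CV^G$-enrichment fixes them. For $C^*$-algebras, Packer and Raeburn \cite{PR} untwist cocycle actions by tensoring with the compact operators. Our Corollary~\ref{cor:cocycle} does this for unipotent groups with matrices of finite size.

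The closest precedent is the linearisation of line bundles. Sumihiro \cite{Sumihiro} showed that, for a connected group acting on a normal variety, some tensor power of each line bundle is linearisable. Brion \cite[Theorem~1.1]{Brion} extended this to seminormal varieties, after passing to a torsor under the character group. He also removed the seminormality assumption in positive characteristic. Theorem~\ref{thm:torus} may be read as a non-commutative counterpart for modules of any rank, with direct sums in place of tensor powers. Our non-effective data are matrix versions of the classical node and cusp \cite[Section~2.3]{Brion}.

We do not treat non-commutative Hopf algebras, and we do not determine which individual data for a torus are effective.

\section{Descent data for enriched categories}\label{sec:data}

This section fixes the language and turns effectiveness into a statement about Cauchy modules.

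Let $k$ be an algebraically closed field and let $\CV$ be the monoidal category of $k$-vector spaces. An \emph{algebraic group} $G$ is an affine group scheme of finite type over $k$. It need not be smooth or connected. Tensoring with $H=\CO(G)$ is a Hopf monoidal comonad on $\CV$. Its coalgebras are the rational $G$-modules, and they form the base $\CV^G$.

The letter $R$ always denotes a commutative $k$-algebra, and a subscript $R$ denotes extension of scalars to $R$. Anything depending on $g\in G(R)$ is understood to be natural in $R$. It is therefore determined by its value at the universal element of $G(H)$.

Let $\CA$ be a small $\CV$-category. An \emph{$\CA$-module} is a linear functor $\CA^{\mathrm{op}}\to\CV$. It is \emph{Cauchy} when it is a retract of a finite direct sum of representables, that is, when it is finitely generated and projective. Retracts are always taken among modules, without regard to any group action. For an algebra $A$ we work with left $A$-modules, which is the case $\CA=A^{\mathrm{op}}$.

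\begin{definition}
A \emph{descent datum} for $G$ on $\CA$ assigns to each $g\in G(R)$ an $R$-linear self-equivalence $M\mapsto gM$ of the category of $\CA_R$-modules. It also provides natural isomorphisms $g(hM)\cong(gh)M$ satisfying the associativity condition. All of this is required to be coherently compatible with extension of scalars.
\end{definition}

Each $g$ is given by tensoring with an invertible bimodule over $\CA_R$. So $g$ is exact, preserves Cauchy modules, and commutes with restriction of scalars along any $R\to R'$.

A \emph{map of degree $g$} from $M$ to $M'$ is a morphism $gM\to M'$. Maps of degrees $g$ and $h$ compose to a map of degree $gh$, and maps of degree $1$ are ordinary morphisms. For $\CA$-modules $M$ and $M'$, a \emph{family} $\varphi:M\to M'$ consists of maps $\varphi_g:M_R\to M'_R$ of degree $g$, for all $g\in G(R)$. An \emph{equivariant module} is a module $M$ with a family $\theta:M\to M$ such that
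\[
\theta_1=1\ ,\qquad \theta_g\theta_h=\theta_{gh}\ .
\]
If $M$ is finitely generated then $\Hom(M_R,M'_R)=\Hom(M,M')\ox R$. If also $M$ and $M'$ are equivariant then $f\mapsto\theta_gf\theta_g^{-1}$ makes $\Hom(M,M')$ a $G$-module.

\begin{example}\label{ex:bimodules}
A descent datum on an algebra $A$ is a system of invertible $A_R$-bimodules $L_g$ with associative isomorphisms $L_g\ox_{A_R}L_h\cong L_{gh}$. Here $gM=L_g\ox_{A_R}M$. An equivariant module is a module $M$ with a unital associative action $L_g\ox_{A_R}M_R\to M_R$.
\end{example}

\begin{example}\label{ex:strict}
If $\CB$ is a $\CV^G$-category then each $g\in G(R)$ is an identity-on-objects automorphism of $(U_*\CB)_R$. Transport of modules along these automorphisms is a descent datum on $U_*\CB$. Its equivariant modules are the $\CV^G$-enriched $\CB$-modules. In particular the representables are equivariant.
\end{example}

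\begin{definition}
A descent datum on $\CA$ is \emph{effective} when there are a small $\CV^G$-category $\CB$ and a linear equivalence between $\CA$-modules and $U_*\CB$-modules which carries it to the datum of Example~\ref{ex:strict}.
\end{definition}

\begin{proposition}\label{prop:criterion}
A descent datum is effective if and only if every Cauchy module is a retract of an equivariant Cauchy module.
\end{proposition}
\begin{proof}
The condition is invariant under equivalence, and it holds in Example~\ref{ex:strict}.

Conversely, choose a set of equivariant Cauchy modules having every representable as a retract of one of them. They are the objects of a $\CV^G$-category $\CB$ with homs $\Hom(P,P')$. They are small projective generators, so $M\mapsto\Hom(-,M)$ is an equivalence from $\CA$-modules to $U_*\CB$-modules. For $P$ in $\CB$, the map $\theta_g$ gives isomorphisms
\[
\Hom(P_R,gM)\cong\Hom(gP_R,gM)\cong\Hom(P_R,M)\ .
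\]
These identify $M\mapsto gM$ with transport along conjugation by $\theta_g$. They are coherent because $\theta_g\theta_h=\theta_{gh}$.
\end{proof}

\begin{remark}
When $\CA$ is an algebra, $\CB$ can be taken to have one object. Effectiveness then says that the datum comes from an action of $G$ by automorphisms of a Morita equivalent algebra.

In general, the results of \cite{NS} identify modules between $\CV^G$-categories with equivariant modules between the underlying categories. They also identify the Cauchy completion of $\CB$ with the category of equivariant Cauchy modules. So $\CB$ is unique up to Morita equivalence. Moreover, base change is a biequivalence from $\CV^G\text{-}\mathrm{Mod}$ to the bicategory of descent data precisely when every datum is effective.
\end{remark}

We shall use rational cohomology $\HH^j(G,M)$; see \cite[Chapters I.4 and I.6]{Jantzen}. It is computed by cochains $G(R)^j\to M_R$ natural in $R$, and it commutes with directed unions. It vanishes for $j>0$ when $G$ is a torus or when $M$ has the form $M'\ox\CO(G)$.

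For a closed normal subgroup $Z$ with $\bar G=G/Z$, write $\HH^2(G,M)_1$ for the kernel of restriction to $Z$. The Hochschild--Serre spectral sequence \cite[I.6.6]{Jantzen} gives an exact sequence, natural in $M$,
\begin{equation}\label{eq:HS}
\HH^2(\bar G,M^Z)\longrightarrow\HH^2(G,M)_1\xrightarrow{\ \ell\ }\HH^1(\bar G,\HH^1(Z,M))\ .
\end{equation}

\section{Descent from a Borel subgroup}\label{sec:Borel}

Fix a descent datum for $G$ on $\CA$. We adapt the associated bundle construction to it; compare \cite[Lemma~15]{Gaitsgory}.

Let $N$ be a smooth connected solvable closed subgroup of $G$ and put $Y=G/N$. The group $N$ is an iterated extension of copies of $\Ga$ and $\Gm$. So $G\to Y$ has sections locally for the Zariski topology, and it has a global section if $Y$ is the affine line. A \emph{bundle} on $Y$ is a quasi-coherent sheaf of $\CA\ox\CO_Y$-modules whose sections over the members of some finite affine open cover are Cauchy.

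\begin{lemma}\label{lem:bundle}
Each $N$-equivariant Cauchy module $P$ determines a bundle $\CL$ on $Y$ with fibre $P$ at the base point. It is Cauchy over every affine open set on which $G\to Y$ has a section. For any $G$-linearised line bundle $\CM$, the $\CA$-module $\Gamma(Y,\CL\ox\CM)$ is $G$-equivariant, and
\[
\theta_gf=(g\cdot f)\,\theta_g\qquad\text{for } f\in\CO(Y)\ .
\]
\end{lemma}
\begin{proof}
A section over an affine open set $\mathrm{Spec}\,R$ is a point $\gamma\in G(R)$. Let $\CL$ be $\gamma P_R$ there. On an overlap, two sections are related by $\gamma'=\gamma n$ with $n$ a point of $N$, and $\gamma(\theta_n)$ identifies $\gamma'P$ with $\gamma P$. These identifications satisfy the cocycle condition because $\theta$ is multiplicative. So they define $\CL$.

Now take $g\in G(R)$. If $\gamma$ is a local section then $y\mapsto g\gamma(g^{-1}y)$ is a local section over an open subset of $Y_R$. Using it to describe $\CL_R$, we get an isomorphism between $g\CL_R$ and the inverse image of $\CL_R$ under $g:Y_R\to Y_R$. These isomorphisms are compatible with products in $G$, and they may be tensored with the linearisation of $\CM$.

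Global sections are computed as a kernel from a finite affine cover. So they commute with $-\ox R$ and with the exact functor $g$. This gives $\theta$, and the formula follows from its construction.
\end{proof}

A \emph{Borel subgroup} of $G$ is a maximal smooth connected solvable closed subgroup. The next proof is Serre's finiteness argument, arranged so that no chain condition on $\CA$ is needed.

\begin{proposition}\label{prop:Borel}
Let $B$ be a Borel subgroup of $G$. Every $B$-equivariant Cauchy module is a retract of a $G$-equivariant Cauchy module.
\end{proposition}
\begin{proof}
The scheme $Y=G/B$ is proper, since its reduction is a finite union of flag varieties. By Chevalley's theorem \cite[Theorem~4.27]{Milne}, $B$ is the stabiliser of a line in a finite-dimensional $G$-module. So $Y$ is projective and has a very ample $G$-linearised line bundle $\CO(1)$.

Let $\CL$ be the bundle of a $B$-equivariant Cauchy module $P$. Choose a cover of $Y$ by $r+1$ affine open sets over which $\CL$ is Cauchy, each the non-vanishing locus of a homogeneous form. After twisting, finitely many local generators extend to global sections. This gives an exact sequence
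\[
0\to\CK\to X\ox\CO(-a)\to\CL\to0
\]
with $X$ a finite direct sum of representables. It splits over each member of the cover, so $\CK$ is also Cauchy over each member.

For $j\ge1$ and large $m$ we have $\HH^j(Y,X\ox\CO(m-a))=0$, and so
\[
\HH^j(Y,\CL(m))\cong\HH^{j+1}(Y,\CK(m))\ .
\]
Cohomology vanishes above degree $r$. The same construction applies to any bundle that is Cauchy over this cover. So descending induction on $j$ shows that $\CL(m)$ and $\CK(m)$ have no higher cohomology for large $m$.

For such $m$, the module $Q=\Gamma(Y,\CL(m))$ is a quotient of $X\ox\Gamma(Y,\CO(m-a))$, so it is finitely generated. The \v Cech complex gives an exact sequence
\[
0\to Q\to C^0\to\dots\to C^r\to0
\]
in which each $C^i$ is a projective $\CA$-module. It splits, so $Q$ is Cauchy. By Lemma~\ref{lem:bundle}, $Q$ is $G$-equivariant.

Finally, $\CO(m-a)$ is generated by global sections for $m\ge a$. So evaluation at the base point maps $Q$ onto $P$, and this epimorphism splits.
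\end{proof}

\begin{corollary}\label{cor:Borel}
In any characteristic, a descent datum is effective if and only if its restriction to a Borel subgroup is. All descent data for a finite group scheme are effective.
\end{corollary}

\section{Approximately equivariant modules}\label{sec:approx}

When $G/N$ is the affine line, the equivariant module of Lemma~\ref{lem:bundle} is too large to be Cauchy. In this section we truncate it and control the resulting error.

\begin{definition}
An \emph{approximate equivariant structure} on a Cauchy module $Q$ is a family $\rho:Q\to Q$ with $\rho_1=1$, together with submodules $D\subseteq K\subseteq Q$. Each $\rho_g$ is required to preserve $D$ and $K$, and each $\rho_g\rho_h-\rho_{gh}$ to vanish on $K$ and take values in $D$.
\end{definition}

\begin{definition}
A non-zero finite-dimensional $G$-module $W$ \emph{kills} a class in $\HH^2(G,M)$ when the class is sent to zero by the map
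\[
M\to M\ox\End W\ ,\qquad m\mapsto m\ox1\ .
\]
The group $G$ has the \emph{killing property} when every class in $\HH^2(G,M)$, for every $G$-module $M$, is killed by some $W$.
\end{definition}

The obstruction in the next lemma is a form of Grothendieck's obstruction to the existence of \emph{extensions panach\'ees} \cite[IX.9.3]{SGA7}.

\begin{lemma}\label{lem:correct}
Suppose that $G$ has the killing property and that $Q$ has an approximate equivariant structure. Then $Q^n$ has an equivariant structure for some $n\ge1$.
\end{lemma}
\begin{proof}
The family $\rho$ makes $D$ and $Q/K$ equivariant, and $Q/K$ is finitely generated. So $M=\Hom(Q/K,D)$ is a $G$-module. Regard its elements as endomorphisms of $Q$. The composite of any two is zero, since $D\subseteq K$.

Each $\rho_g$ is invertible, because $\rho_g\rho_{g^{-1}}$ and $\rho_{g^{-1}}\rho_g$ lie in $1+M_R$. Conjugation by $\rho_g$ is the action of $g$ on $M_R$. Define $c(g,h)\in M_R$ by
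\[
\rho_g\rho_h=(1+c(g,h))\rho_{gh}\ .
\]
Associativity gives $c(g,h)+c(gh,l)=g\cdot c(h,l)+c(g,hl)$, so $c$ is a $2$-cocycle.

Let $W$ kill its class. Then there is a cochain $\gamma$ with values in $M\ox\End W$ such that
\[
c(g,h)\ox1=g\cdot\gamma(h)-\gamma(gh)+\gamma(g)\ .
\]
On $Q\ox W$ put $\theta_g=(1-\gamma(g))(\rho_g\ox g)$. Then
\[
\theta_g\theta_h=\bigl(1-\gamma(g)-g\cdot\gamma(h)+c(g,h)\ox1\bigr)(\rho_{gh}\ox gh)=\theta_{gh}\ .
\]
The $\theta_g$ are invertible, so $\theta_1=1$. Take $n=\dim W$.
\end{proof}

For a family $\varphi:M\to M'$, let $\langle\varphi\rangle$ be the smallest submodule of $M'$ such that every $\varphi_g$ takes values in $\langle\varphi\rangle_R$. To see that it exists, expand the universal map as $\sum_i\varphi^{(i)}\ox e_i$ in a basis $(e_i)$ of $H$. Then $\langle\varphi\rangle$ is the sum of the images of the $\varphi^{(i)}$.

\begin{lemma}\label{lem:span}
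Let $\varphi:M\to M'$ and $\psi:M'\to M''$ be families. If every $\psi_g\varphi_h$ takes values in a submodule $V\subseteq M''$ then every $\psi_g$ maps $\langle\varphi\rangle$ into $V$.
\end{lemma}
\begin{proof}
Take the universal pair $(g,h)$ over $H\ox H$. The functor $g$ is defined over the first factor. So expansion in the basis of the second factor gives $\psi_g\varphi_h=\sum_i\psi_g\varphi^{(i)}\ox e_i$. Each $\psi_g\varphi^{(i)}$ therefore takes values in $V_H$. Since $g$ preserves images and sums, $\psi_g$ maps $\langle\varphi\rangle_H$ into $V_H$.
\end{proof}

\begin{proposition}\label{prop:truncate}
Let $k$ have characteristic $p>0$. Let $N\subseteq G$ be a smooth connected solvable closed subgroup such that $G/N$ is an affine line on which $G$ acts by affine maps. If $P$ is an $N$-equivariant Cauchy module then, for some power $q$ of $p$, the module $P^q$ has an approximate $G$-equivariant structure.
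\end{proposition}
\begin{proof}
Let $s$ be a coordinate on $G/N$ vanishing at the base point. Write $g\cdot s=a(g)s+b(g)$, so that $a(g)$ is invertible and $b(1)=0$. Lemma~\ref{lem:bundle} gives a Cauchy $\CA_{k[s]}$-module $L$ with $L/sL\cong P$ which is equivariant as an $\CA$-module.

Choose a finite direct sum $X$ of representables and $k[s]$-linear maps $i:L\to X[s]$ and $\pi:X[s]\to L$ with $\pi i=1$. Here $X[s]=X\ox k[s]$. The family $\Theta_g=i\theta_g\pi$ on $X[s]$ satisfies
\[
\Theta_g\Theta_h=\Theta_{gh}\ ,\qquad \Theta_g\,s=(a(g)s+b(g))\,\Theta_g\ ,\qquad \Theta_1=i\pi\ .
\]
For the universal $g$, the module $gX_H$ is finitely generated. So there is an integer $d\ge1$ such that every $\Theta_g$ maps $X$ into polynomials of degree at most $d$. By the second equation, $\Theta_g$ raises the degree of any polynomial by at most $d$.

Choose a power $q\ge2d$ of $p$ and put $\sigma=s^q$. Then
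\[
\Theta_g\,\sigma=(a(g)^q\sigma+b(g)^q)\,\Theta_g\ .
\]
Let $X_m\subseteq X[s]$ consist of the polynomials of degree less than $m$. On $X_q$ we can write uniquely
\[
\Theta_g=\rho_g+\sigma\beta_g
\]
with families $\rho,\beta:X_q\to X_q$. Each $\beta_g$ vanishes on $X_{q-d}$ and takes values in $X_d\subseteq X_{q-d}$. Hence $\beta_g\beta_h=0$. Comparing coefficients of $1$ and $\sigma$ in $\Theta_{gh}=\Theta_g\Theta_h$ now gives
\begin{align}
\rho_{gh}&=\rho_g\rho_h+b(g)^q\rho_g\beta_h\ ,\label{eq:rho}\\
\beta_{gh}&=\beta_g\rho_h+a(g)^q\rho_g\beta_h\ .\label{eq:beta}
\end{align}

Put $D=\langle\beta\rangle$ and let $K$ be the largest submodule of $X_q$ on which every $\beta_g$ vanishes. Then $D\subseteq X_d\subseteq K$. By \eqref{eq:beta}, $\rho_g\beta_h$ takes values in $D$. So $\rho$ preserves $D$, by Lemma~\ref{lem:span}. By \eqref{eq:beta} again, $\beta_g\rho_h$ vanishes on $K$. So $\beta$ vanishes on $\langle\rho|_K\rangle$, by the same lemma, and $\rho$ preserves $K$. By \eqref{eq:rho}, $\rho_g\rho_h-\rho_{gh}$ vanishes on $K$ and takes values in $D$.

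It remains to cut down by $\rho_1$. This is the reduction of the idempotent $i\pi$ modulo $\sigma$, so it is idempotent and its image $Q$ is isomorphic to $L/\sigma L$. The maps vanishing on $K$ and taking values in $D$ are closed under composition with any $\rho_g$ on either side. So the family $\rho_1\rho_g\rho_1$, with the submodules $D\cap Q$ and $K\cap Q$, is an approximate equivariant structure on $Q$.

Finally, $L/\sigma L$ has a filtration with $q$ factors isomorphic to $P$. Since $P$ is projective, $Q\cong P^q$.
\end{proof}

\section{Cohomology of the additive group}\label{sec:Ga}

In this section and the next, $k$ has characteristic $p>0$ and $q,q'$ are powers of $p$.

Let $Z=\Ga$, with coordinate $z$, act on $I=k[t]$ by $t\mapsto t+z$. Let $I_d$ be the submodule of polynomials of degree less than $d$. The $I_q$ are the restrictions to $Z$ of the Steinberg modules of $\mathrm{SL}_2$, whose use in cohomology is classical; see \cite[Chapter II.10]{Jantzen}.

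Define the divided derivatives by $\partial^{(i)}t^m=\binom mi t^{m-i}$. Those with $i<q$ span a commutative graded subalgebra $\Lambda_q\subseteq\End I_q$. The $\Lambda_q$-module $I_q$ is free on $t^{q-1}$, because $\binom{q-1}{i}=(-1)^i$ in $k$. The group $Z$ acts on $I_q$ through the homomorphism
\[
\lambda(z)=\sum_{i<q}z^i\partial^{(i)}\ .
\]
The homomorphism $z^q:Z\to\Ga$ is a class in $\HH^1(Z,k)$. For an invariant element $m$ of a $Z$-module, we write $z^q\cdot m$ for its product with this class.

\begin{lemma}\label{lem:Ga}
Let $M$ be a $Z$-module.
\begin{itemize}
\item[(a)] Each class in $\HH^2(Z,M)$ is killed by $I_q$ for all large $q$.
\item[(b)] For each class in $\HH^1(Z,M)$ and all large $q$, its image in $\HH^1(Z,M\ox\End I_q)$ has the form $z^q\cdot m$ with $m$ invariant.
\item[(c)] For $q'>q$, the image of $z^q$ in $\HH^1(Z,\End I_{q'})$ is $z^{q'}\cdot n$, where $n=\partial^{(q'-q)}\in\Lambda_{q'}$. Moreover $n^2=0$.
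\end{itemize}
\end{lemma}
\begin{proof}
The $Z$-module $I_{2q}$ is the tensor product of $I_q$ with the span of $1$ and $t^q$. For $1\le d\le q$, multiplication of polynomials therefore gives a morphism of exact sequences of $Z$-modules
\[
\begin{CD}
0@>>>k@>>>I_d@>>>I_d/k@>>>0\\
@.@VVV@VVV@VV{o_q}V\\
0@>>>\End I_q@>>>\Hom(I_q,I_{2q})@>>>\End I_q@>>>0
\end{CD}
\]
Here $o_q(f)$ sends $h$ to the quotient of $fh$ on division by $t^q$. The connecting map of the bottom row is multiplication by $z^q$.

Take $c\in\HH^j(Z,M)$ with $j\ge1$. Since $M\ox I$ has no higher cohomology, $c$ vanishes in $\HH^j(Z,M\ox I_d)$ for some $d$. So $c$ is the boundary of some $\gamma\in\HH^{j-1}(Z,M\ox I_d/k)$. For $q\ge d$, the image of $c$ in $\HH^j(Z,M\ox\End I_q)$ is then the product of $z^q$ with $o_q(\gamma)$. The case $j=1$ is (b).

For (c), note that $z^q$ is the boundary of $t^q$. The map $o_{q'}(t^q)$ sends $t^{q'-q+i}$ to $t^i$ for $0\le i<q$, and sends lower powers to zero. By Lucas's congruence, $\partial^{(q'-q)}$ does the same. Its square is zero because $2(q'-q)\ge q'$.

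For (a) we show that $o_q(\gamma)=0$ when $j=2$ and $q$ is large. Put $\Omega=I_q/I_{q-d}$. The map $o_q$ factors as
\[
I_d/k\longrightarrow\Hom(\Omega,I_d)\longrightarrow\Hom(\Omega,I_q)\longrightarrow\End I_q\ .
\]
Give $\Omega$ the basis $\omega_b=t^{q-b}$ for $1\le b\le d$. For $i<q$ we have $\binom{q-b}{i}=\binom{-b}{i}$ in $k$. So $Z$ acts by
\[
z\cdot\omega_b=\sum_{i\le d-b}\binom{-b}{i}z^i\omega_{b+i}\ .
\]
The first map above sends $t^a$ to the map taking $\omega_b$ to $t^{a-b}$ if $a\ge b$, and to $0$ otherwise. Thus the $Z$-module $\Omega$ and the first map are independent of $q$. So is the image of $\gamma$ in $\HH^1(Z,M\ox\Hom(\Omega,I_d))$. That class vanishes with coefficients $M\ox\Hom(\Omega,I)$. It therefore vanishes with coefficients $M\ox\Hom(\Omega,I_q)$ for all large $q$.
\end{proof}

\section{Descent from a maximal torus}\label{sec:torus}

We now prove the killing property for solvable groups and deduce the main theorem. The two parts of the next statement have to be proved together, since the induction for each uses the other. The proof also uses the classical fact that, in characteristic $p$, the truncated polynomial algebra is a finite-dimensional module for the Weyl algebra.

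\begin{theorem}\label{thm:solvable}
Let $k$ have characteristic $p>0$. Let $G$ be a smooth connected solvable group with maximal torus $T$.
\begin{itemize}
\item[(i)] The group $G$ has the killing property.
\item[(ii)] For any descent datum for $G$ and any $T$-equivariant Cauchy module $P$, the module $P^n$ has a $G$-equivariant structure for some $n\ge1$.
\end{itemize}
\end{theorem}
\begin{proof}
We have $G=G_u\rtimes T$, and there is a chain $1=G_0\subset\dots\subset G_r=G_u$ of smooth connected subgroups, normal in $G$, with successive quotients $\Ga$ \cite[Theorems 10.6 and 10.9]{Borel}. The group $G$ acts on each quotient through a character.

We use induction on $r$. For $r=0$ both statements are trivial. Let $r\ge1$, and put $Z=G_1\cong\Ga$ and $\bar G=G/Z$. Let $\chi$ be the character with $gzg^{-1}=\chi(g)z$. Both statements hold for $\bar G$.

\medskip
\noindent\emph{Step 1: extending a multiple of $I_q$ to $G$.}
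Let $G$ act on the algebra $\Lambda_q$ by $g\cdot\partial^{(i)}=\chi(g)^i\partial^{(i)}$. Then $Z$ acts trivially and $g\cdot\lambda(z)=\lambda(gzg^{-1})$.

The map $G(R)\to\bar G(R)$ is surjective, since $\Ga$-torsors over affine schemes are trivial. For $\bar g\in\bar G(R)$, let $L_{\bar g}$ be the $(\Lambda_q)_R$-module generated by symbols $[g]$, one for each lift $g$ of $\bar g$, subject to $[zg]=\lambda(z)[g]$. It is free of rank one. The rule
\[
(x[g])(x'[g'])=x\,(g\cdot x')\,[gg']
\]
respects the relations and defines a descent datum for $\bar G$ on $\Lambda_q$, as in Example~\ref{ex:bimodules}. Its equivariant modules are the $\Lambda_q$-modules with a semilinear action of $G$ in which $Z$ acts by $\lambda$.

The torus $T$ maps isomorphically onto a maximal torus of $\bar G$, and $\Lambda_q$ is $T$-equivariant. By (ii) for $\bar G$, some non-zero finite free $\Lambda_q$-module $W_q$ is equivariant. Thus $W_q$ is a $G$-module on which $\Lambda_q$ acts. As a module for $Z$ and $\Lambda_q$, it is a direct sum of copies of $I_q$.

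\medskip
\noindent\emph{Step 2: preparing a class.}
Take $c\in\HH^2(G,M)$. Since $\End(W\ox W')=\End W\ox\End W'$, we may at any stage replace $M$ by $M\ox\End W$ and $c$ by its image. We call this \emph{tensoring with $W$}.

After tensoring with some $W_q$, the restriction of $c$ to $Z$ is zero, by Lemma~\ref{lem:Ga}(a). So $\ell(c)$ is defined by \eqref{eq:HS}.

The class $\ell(c)$ comes from a finite-dimensional submodule of $\HH^1(Z,M)$. Tensor with $W_q$ for a large $q$, which we now fix. By Lemma~\ref{lem:Ga}(b), $\ell(c)$ then comes from $\HH^1(\bar G,E')$, where $E'$ is the image of the $\bar G$-map
\[
kz^q\ox M^Z\longrightarrow\HH^1(Z,M)\ ,\qquad z^q\ox m\mapsto z^q\cdot m\ .
\]
Here $kz^q\subseteq\HH^1(Z,k)$ is a line on which $G$ acts by $\chi^{-q}$.

Let $E''$ be the kernel of this map. The obstruction to lifting the class from $E'$ to $kz^q\ox M^Z$ lies in $\HH^2(\bar G,E'')$. By (i) for $\bar G$, it is killed by some $\bar G$-module $V$. As $Z$ acts trivially on $V$, tensoring with $V$ simply tensors the displayed map with $\End V$. So we may assume that $\ell(c)$ is the image of a $1$-cocycle $\alpha$ of $\bar G$ with values in $kz^q\ox M^Z$.

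\medskip
\noindent\emph{Step 3: removing $\ell(c)$.}
Put $q'=pq$ and take $n\in\Lambda_{q'}$ as in Lemma~\ref{lem:Ga}(c). The group $G$ acts on the line $kn$ by $\chi^{q'-q}$. So $z^q\mapsto z^{q'}\ox n$ is an isomorphism of $\bar G$-modules $kz^q\cong kz^{q'}\ox kn$. We may therefore write
\[
\alpha(g)=e(g)\ox n\ ,
\]
where $e(g)$ lies in $E_R$ for a finite-dimensional submodule $E\subseteq kz^{q'}\ox M^Z$.

Let $e_1,\dots,e_m$ be a basis of $E$ and put
\[
S=\mathrm{Sym}(E)/(e_1^p,\dots,e_m^p)\ .
\]
This is a finite-dimensional $\bar G$-module. Let $\mu(e)$ denote multiplication by $e\in E$ on $S$. The partial derivatives $\partial_i$ with respect to the $e_i$ also act on $S$, since they annihilate $p$-th powers. The element $\Delta=\sum_ie_i\ox\partial_i$ of $E\ox\End S$ is invariant, and
\begin{equation}\label{eq:Weyl}
\sum_ie_i\ox[\partial_i,\mu(e)]=e\ox1\ .
\end{equation}

On $W=W_{q'}\ox S$ put $\nu(g)=n\ox\mu(e(g))$. This is the image of $\alpha$ under a $G$-map $E\ox kn\to\End(W_{q'}\ox S)$. So it is a cocycle of $G$ which vanishes on $Z$. Since $n^2=0$, the formula
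\[
g\mapsto(1+\nu(g))(g\ox g)
\]
defines an action of $G$ on $W$. We give $W$ this action. It agrees with the old one on $Z$, so $W$ is a direct sum of copies of $I_{q'}$ as a $Z$-module.

Consider the $\bar G$-map
\[
\kappa:E\ox(\End W)^Z\longrightarrow\HH^1(Z,M\ox\End W)
\]
induced by $(z^{q'}\ox x)\ox f\mapsto z^{q'}\cdot(x\ox f)$. By Lemma~\ref{lem:Ga}(c), we have $z^q\cdot(x\ox1)=z^{q'}\cdot(x\ox n)$ for $x\in M^Z$. So, after tensoring with $W$, the class $\ell(c)$ is the image under $\kappa$ of the cocycle $g\mapsto e(g)\ox n$, where $n$ now acts on $W$.

Regard $\Delta$ as an element of $E\ox(\End W)^Z$. Using $n^2=0$ and \eqref{eq:Weyl}, we find
\[
g\cdot\Delta=\sum_ie_i\ox(1+\nu(g))\,\partial_i\,(1-\nu(g))=\Delta-e(g)\ox n\ .
\]
So that cocycle is a coboundary, and now $\ell(c)=0$.

By \eqref{eq:HS}, $c$ comes from $\HH^2(\bar G,M^Z)$. By (i) for $\bar G$, it is killed by a $\bar G$-module. This proves (i) for $G$.

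\medskip
\noindent\emph{Step 4: proof of \textup{(ii)}.}
Put $N=G_{r-1}\rtimes T$. Then $G/N\cong G_r/G_{r-1}$ is an affine line on which $G_u$ acts by translations and $T$ by scalars. By (ii) for $N$, some $P^{n_1}$ is $N$-equivariant. By Proposition~\ref{prop:truncate}, some $P^{n_1q}$ has an approximate $G$-equivariant structure. Now apply (i) for $G$ and Lemma~\ref{lem:correct}.
\end{proof}

\begin{theorem}\label{thm:torus}
Let $k$ have positive characteristic and let $G$ be an algebraic group with maximal torus $T$. A descent datum for $G$ on a small linear category is effective if and only if its restriction to $T$ is effective. More precisely, every $T$-equivariant Cauchy module is a retract of a $G$-equivariant Cauchy module.
\end{theorem}
\begin{proof}
Choose a Borel subgroup $B$ containing $T$. The last statement follows from Theorem~\ref{thm:solvable}(ii) for $B$ and Proposition~\ref{prop:Borel}. The first then follows from Proposition~\ref{prop:criterion}, since a $G$-equivariant module is $T$-equivariant.
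\end{proof}

For unipotent groups the result can be stated without categories.

\begin{corollary}\label{cor:cocycle}
Let $G$ be a smooth connected unipotent group in positive characteristic and let $A$ be any $k$-algebra. Suppose given $R$-algebra automorphisms $\alpha_g$ of $A_R$ and units $u(g,h)\in A_R$, natural in $R$, such that
\begin{align*}
\alpha_g\alpha_h(x)&=u(g,h)\,\alpha_{gh}(x)\,u(g,h)^{-1}\ ,\\
u(g,h)\,u(gh,l)&=\alpha_g(u(h,l))\,u(g,hl)\ .
\end{align*}
Then there are $n\ge1$ and matrices $v(g)\in\GL_n(A_R)$, natural in $R$, such that
\[
v(g)\,\alpha_g(v(h))\,u(g,h)=v(gh)\ .
\]
Consequently $x\mapsto v(g)\alpha_g(x)v(g)^{-1}$ is an action of $G$ on $\Mat_n(A)$ by automorphisms.
\end{corollary}
\begin{proof}
Put $L_g=A_R[g]$ with $[g]x=\alpha_g(x)[g]$ and $[g][h]=u(g,h)[gh]$. This is a descent datum. By Theorem~\ref{thm:solvable}(ii) with $T=1$, some module $A^n$ of row vectors is equivariant. The element $[g]$ acts on it by $x\mapsto\alpha_g(x)v(g)^{-1}$ for an invertible matrix $v(g)$. Associativity of the action is the required equation.
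\end{proof}

\begin{example}
Let such a $G$ act by automorphisms on an algebra $A$. By Theorem~\ref{thm:solvable}(ii), every finitely generated projective $A$-module $P$ has a multiple $P^n$ carrying a compatible action of $G$. In particular, every vector bundle on an affine $G$-scheme, however singular, has a linearisable multiple.
\end{example}

\section{Effectiveness of comonadic base change}\label{sec:class}

We finish by constructing data that are not effective, and so determine the groups for which objects always descend. The characteristic is again arbitrary. The construction is Milnor patching \cite[\S2]{Milnor} twisted by a representation.

Let $J$ be a non-zero proper ideal of $k[t]$ and put $C=k[t]/J$. Let $\xi$ be a $C$-linear representation of $G$ on $C^n$. Writing $\bar f$ for reduction modulo $J$, define
\begin{align*}
A&=\{f\in\Mat_n(k[t]):\bar f\in k\cdot1\}\ ,\\
L_g&=\{f\in\Mat_n(R[t]):\bar f\in R\cdot\xi(g)\}\ .
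\end{align*}
The algebra $A$ is finitely generated and is a finite module over its central subalgebra $k+J$.

\begin{lemma}\label{lem:patch}
Under matrix multiplication, the $L_g$ form a descent datum on $A$. Suppose that it admits a non-zero equivariant Cauchy module. Then there are a non-zero finite-dimensional $G$-module $V$ and a $k[t]$-linear action of $G$ on a finite free $k[t]$-module $P'$ such that
\[
P'/JP'\cong(\xi^*\ox V)^n\ .
\]
\end{lemma}
\begin{proof}
The formation of $L_g$ commutes with extension of scalars, and $L_gL_h\subseteq L_{gh}$. Choose lifts $u\in L_g$ of $\xi(g)$ and $v\in L_{g^{-1}}$ of $\xi(g)^{-1}$. Then $w=1-uv$ lies in $\Mat_n(J)_R$, which is contained in every $L_h$. So
\[
1=uv+u(vw)+w\cdot w\in L_gL_{g^{-1}}\ .
\]
As for any strongly graded ring, it follows that the multiplication maps $L_g\ox_{A_R}L_h\to L_{gh}$ are invertible. This gives the descent datum.

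It also follows that there are multiplicative isomorphisms
\[
k\ox_AL_g\cong R\ ,\qquad \Mat_n(k[t])\ox_AL_g\cong\Mat_n(R[t])\ .
\]
Here $k=A/\Mat_n(J)$. The first sends the class of a lift of $\xi(g)$ to $1$, and the second is multiplication.

Let $P\ne0$ be an equivariant Cauchy module. Put $V=k\ox_AP$ and $P'=\Mat_n(k[t])\ox_AP$. Through the displayed isomorphisms, the action $L_g\ox_{A_R}P_R\to P_R$ induces actions of $G$ on $V$ and $P'$. The module $P'$ is finite free over $k[t]$. On $P'/JP'=\Mat_n(C)\ox V$ the action is
\[
g\cdot(m\ox x)=m\,\xi(g)^{-1}\ox gx\ .
\]
Separating the $n$ rows of $m$ gives the stated isomorphism. Since $P$ is projective it embeds in $P'$. So $P'\ne0$, and hence $V\ne0$.
\end{proof}

\begin{theorem}\label{thm:class}
For an algebraic group $G$ over an algebraically closed field $k$, the following are equivalent:
\begin{itemize}
\item[(a)] every descent datum for $G$ on a small linear category is effective;
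\item[(b)] every descent datum for $G$ on a finitely generated algebra that is finite over its centre is effective;
\item[(c)] $G$ is finite, or $k$ has positive characteristic and $G$ contains no non-trivial torus.
\end{itemize}
\end{theorem}
\begin{proof}
Corollary~\ref{cor:Borel} and Theorem~\ref{thm:torus} show that (c) implies (a). Clearly (a) implies (b). Suppose that (c) fails. By Proposition~\ref{prop:criterion}, it is enough to choose $J$ and $\xi$ for which the $V$ and $P'$ of Lemma~\ref{lem:patch} cannot exist.

First suppose that $G$ contains $\Gm$. Let $\xi_1$ be an $n$-dimensional $G$-module on which $\Gm$ acts non-trivially. Take $J=(t^2-t)$, so that $C=k\times k$. Let $\xi$ be trivial at $t=0$ and equal to $\xi_1$ at $t=1$.

The $\Gm$-weight spaces of $P'$ are direct summands, so they are free over $k[t]$. The two fibres of $P'$ therefore have the same character. That is,
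\[
n^2\,\mathrm{ch}\,V=n\,\mathrm{ch}\,\xi_1^*\ \mathrm{ch}\,V
\]
in the integral domain of Laurent polynomials over $\mathbb Z$. This forces $\mathrm{ch}\,\xi_1^*=n$, a contradiction.

Otherwise $k$ has characteristic zero and the identity component $G^\circ$ is a non-trivial unipotent group. Choose a surjective homomorphism $\eta:G^\circ\to\Ga$ and an element $u\in G^\circ(k)$ with $\eta(u)\ne0$. Let $n$ be the index of $G^\circ$ in $G$ and take $J=(t^{n+1})$. Let $\xi$ be induced from the $C$-valued character $\exp(t\eta)$ of $G^\circ$. Then $\xi(u)$ is diagonal with entries $\exp(ta_1),\dots,\exp(ta_n)$, where the $a_i$ lie in $k$ and one of them is $\eta(u)$.

The element $u$ acts unipotently on $V$ and on $P'$. So its trace on $V$ is $\dim V$, and its trace on $P'$ is the rank $n^2\dim V$. Reducing modulo $J$ gives
\[
n\,\dim V\,\sum_i\exp(-ta_i)=n^2\dim V\qquad\text{in } k[t]/(t^{n+1})\ .
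\]
Hence $\sum_ia_i^j=0$ for $1\le j\le n$. By Newton's identities every $a_i$ is zero, a contradiction.
\end{proof}

\begin{example}
Take $G=\Gm$, $n=1$ and $J=(t^2-t)$, and let $\xi(y)=(1,y)$. Then $A$ is the coordinate ring of the affine nodal cubic, and $G$ acts on $A$-modules by tensoring with line bundles. This datum is not effective in any characteristic. So the condition on the torus in Theorem~\ref{thm:torus} cannot be omitted.
\end{example}

\begin{example}
Take $G=\Ga$, $n=1$ and $J=(t^2)$, and let $\xi(z)=1+tz$. Then $A=k[t^2,t^3]$ is the coordinate ring of the cuspidal cubic. Suppose that there is an equivariant Cauchy module of rank $m$. The determinant of $z$ on $P'$ is a unit of $k[t,z]$ which equals $1$ at $z=0$, so it is $1$. Modulo $J$ it is $1-mtz$. Hence $m=0$ in $k$.

In characteristic zero the datum is therefore not effective, although the maximal torus is trivial. So Theorem~\ref{thm:torus} needs positive characteristic. In characteristic $p$ the datum is effective, but the rank of every equivariant Cauchy module is divisible by $p$. So the passage from $P$ to $P^n$ in Theorem~\ref{thm:solvable} cannot be avoided.
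\end{example}

\begin{thebibliography}{99}

\bibitem{Borel} A. Borel, \emph{Linear Algebraic Groups}, second edition, Graduate Texts in Mathematics 126, Springer, 1991.

\bibitem{Brion} M. Brion, \emph{On linearization of line bundles}, J. Math. Sci. Univ. Tokyo 22 (2015) 113--147; arXiv:1312.6267.

\bibitem{Gaitsgory} D. Gaitsgory, \emph{The notion of category over an algebraic stack}, arXiv:math/0507192.

\bibitem{SGA7} A. Grothendieck, \emph{Mod\`eles de N\'eron et monodromie}, Expos\'e IX in SGA 7 I, Lecture Notes in Mathematics 288, Springer, 1972.

\bibitem{Jantzen} J. C. Jantzen, \emph{Representations of Algebraic Groups}, second edition, Mathematical Surveys and Monographs 107, Amer. Math. Soc., 2003.

\bibitem{Milne} J. S. Milne, \emph{Algebraic Groups}, Cambridge Studies in Advanced Mathematics 170, Cambridge University Press, 2017.

\bibitem{Milnor} J. Milnor, \emph{Introduction to Algebraic $K$-Theory}, Annals of Mathematics Studies 72, Princeton University Press, 1971.

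\bibitem{NS} B. Nikoli\'c and R. Street, \emph{Comonadic base change for enriched categories}, arXiv:1809.02356.

\bibitem{NST} B. Nikoli\'c, R. Street and G. Tendas, \emph{Cauchy completeness for DG-categories}, arXiv:2012.10157.

\bibitem{PR} J. A. Packer and I. Raeburn, \emph{Twisted crossed products of $C^*$-algebras}, Math. Proc. Cambridge Philos. Soc. 106 (1989) 293--311.

\bibitem{Shinder} E. Shinder, \emph{Group actions on categories and Elagin's theorem revisited}, arXiv:1706.01714.

\bibitem{Sumihiro} H. Sumihiro, \emph{Equivariant completion II}, J. Math. Kyoto Univ. 15 (1975) 573--605.

\bibitem{Toen} B. To\"en, \emph{Derived Azumaya algebras and generators for twisted derived categories}, Invent. Math. 189 (2012) 581--652; arXiv:1002.2599.

\end{thebibliography}

\end{document}
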